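# Estimation of a covariate effect in a Cox process with an arbitrary bounded baseline

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one path of a covariate $X$ on $[0,1]^d$ and a Cox process with intensity $n\alpha(t)e^{\beta X_t}$. The baseline $\alpha$ is unknown and bounded away from $0$ and $\infty$. It has no smoothness. It may influence $X$, but it does not react to the innovations of $X$. For a stationary Gaussian covariate with a regular spectral density $f$, we prove that $\beta$ admits a uniformly consistent estimator as $n\to\infty$ if and only if $\int (f(\xi)/|\xi|^d)^{1/3}d\xi=\infty$. We find the minimax rate for Matérn covariates and for their logarithmic perturbations. At the critical smoothness $d/2$ this rate is $(\log n)^{-3/2}$. The same rate is optimal when $X$ is an Itô semimartingale with unknown drift and volatility. The estimator compares local maxima of a very fine histogram across scales. The results also hold for regression under spatial confounding.

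## 1. Introduction

### 1.1. Motivation

Counts of events are often regressed on an exposure that varies in time or in space and is shared by a whole population. Examples are deaths and air pollution [15], or disease cases and an environmental field. Unmeasured factors act on the same counts, and they are gathered in an unknown baseline. The usual remedy is to assume that this baseline is smooth, and the estimated effect then depends on the smoothness assumed [14, 15].

The Cox model [2] avoids such an assumption by comparing individuals who have different exposures at the same instant. When the exposure is common to all individuals, the partial likelihood is constant. Conditionally on the exposure, its effect is absorbed by the baseline. The only possible source of information is the randomness of the single observed path.

In spatial regression, this difficulty is called spatial confounding. Paciorek [14] stressed the role of the relative scales of the exposure and of the confounder. Consistent estimators are given in [6, 7] when the exposure has an independent non-spatial component. Bolin and Wallin [1] study generalized least squares on a fixed domain. Datta and Stein [3] ask when any consistent estimator exists, and they treat jointly Gaussian fields. For Matérn fields of smoothness $\nu_X$ and $\nu_W$ with a sufficiently regular cross-covariance, they show that the slope is estimable if $\nu_X<\nu_W+d/2$, and that this is sharp apart from the boundary point. Huang [11] obtains minimax rates in a spectral model with known spectra.

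These results on a fixed domain rest on a model or a smoothness condition for the confounder. Regression with arbitrary noise has been studied by Goldenshluger and Polyak [8] and by Granichin [9], for a growing number of random inputs. We know of no result that decides estimability from one continuous exposure path when the confounder is only bounded.

### 1.2. Objectives and results

We settle this question for a large class of Gaussian exposures. Let $v_k$ be the variance of the exposure at scale $2^{-k}$, and put $E_k=2^{kd}v_k$. Proposition 7 states that the effect is estimable if and only if
$$\sum_k E_k^{1/3}=\infty .$$
For the spectral density $f(\xi)\asymp(1+|\xi|)^{-2\nu-d}\log^{-a}(e+|\xi|)$, Proposition 8 gives the order of the minimax risk.

| Exposure | Minimax risk |
|---|---|
| $\nu<d/2$ | $n^{\nu/d-1/2}(\log n)^{a/2}$ |
| $\nu=d/2$, $a<3$ | $(\log n)^{-(3-a)/2}$ |
| $\nu=d/2$, $a=3$ | $(\log\log n)^{-3/2}$ |
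| $\nu=d/2$, $a>3$, or $\nu>d/2$ | $1$ |

Formally, a bounded confounder has $\nu_W=0$, so that $\nu=d/2$ is the analogue of the boundary point of [3]. Two standard models lie exactly there: the Ornstein–Uhlenbeck process on the line, and Whittle's field ($\nu=1$) in the plane. For both, the effect is estimable and the optimal rate is $(\log n)^{-3/2}$. Proposition 9 extends this rate to Itô semimartingales whose drift and volatility may depend on the baseline. Our assumption on the dependence between exposure and confounder differs from that of [3], so neither set of results contains the other.

The exponent $1/3$ has the following explanation. A confounder of amplitude $s_k$ at scale $2^{-k}$ leaves information $E_k/s_k^2$ about $\beta$. We show that boundedness acts as the constraint $\sum s_k\lesssim1$. The smallest total information under this constraint is of order $(\sum E_k^{1/3})^3$. The wavelet coefficients of a bounded function need not satisfy this constraint, but those of its local maxima do on average (Proposition 2). A bound on the $L_2$ norm of the confounder would not be enough (Remark 4).

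Our estimator inverts a test, as in the estimating equations of Robins, Mark and Newey [16], and it uses a bounded score in the manner of Huber [12]. Pyramids of local maxima are classical in mathematical morphology [10]. The observation scheme with one semimartingale path and a large intensity is that of Deschatre [5], who estimates a nonparametric link without a baseline.

Section 2 describes the model. The estimators are built in Section 3 and the minimax results are stated in Section 4. The main risk bound is proved in Section 5, and the remaining proofs are in Section 6.

## 2. Statistical setting

Let $I=[0,1]^d$ and fix $R,B>0$ and $\kappa\ge1$. The baseline is a measurable function $\alpha:I\to[e^{-R},e^R]$, and $\beta\in[-B,B]$. Conditionally on $\alpha$ and on a continuous covariate $X$, the point process $N$ is Poisson on $I$ with intensity
$$n\,\alpha(t)\,e^{\beta X_t}.$$
We observe $N$ and $(X_t)_{t\in I}$. The covariate satisfies one of two assumptions.

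**Assumption 1.** We have $X=m+G$, where $G$ is a centred Gaussian field on $\mathbb R^d$ with $\operatorname{Cov}(G_s,G_t)=\int e^{i(s-t)\cdot\xi}f(\xi)d\xi$. There are positive numbers $(v_k)_{k\ge0}$ with $v_0=1$, and $0<\eta\le\bar\eta$, such that:

1. $\kappa^{-1}2^{-kd}v_k\le f(\xi)\le\kappa2^{-kd}v_k$ for $2^{k-1}\le|\xi|<2^k$ if $k\geq1$, and for $|\xi|<1$ if $k=0$;
2. $\kappa^{-1}2^{-2\bar\eta(j-k)}\le v_j/v_k\le\kappa2^{-2\eta(j-k)}$ for $j\ge k$;
3. the pair $(\alpha,m)$ is independent of $G$, and $m$ has norm at most $\kappa$ in the Cameron–Martin space of $G$.

**Assumption 2.** We have $d=1$ and, on a filtered probability space,
$$X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s .$$
The processes $\mu,\sigma$ are progressively measurable, $\mathbb EX_0^4\le\kappa$, $\mathbb E\mu_t^4\le\kappa$ and $\kappa^{-1}\le\sigma_t\le\kappa$. The whole path of $\alpha$ is $\mathcal F_0$-measurable, and $N$ is Poisson with the above intensity conditionally on $\mathcal F_1$.

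**Remark 1.** Both assumptions allow confounding, since $m$, $\mu$ and $\sigma$ may depend on $\alpha$. They exclude a baseline that responds to the innovations of $X$. Such a baseline could absorb a factor $e^{uX}$.

We set
$$E_k=2^{kd}v_k,\qquad S_J=\sum_{k=0}^JE_k^{1/3},\qquad \mathcal R_n=\inf_{\hat\beta}\sup\mathbb E|\hat\beta-\beta| .$$
Under Assumption 1, the supremum is over $(\beta,\alpha,m)$ with $f$ fixed, and we put $\gamma=\min(\eta,1)/4$. Under Assumption 2, it is over all models that satisfy the assumption, and we put $v_k=2^{-k}$, $\bar\eta=1/2$ and $\gamma=1/4$. We denote by $\Xi$ the $\gamma$-Hölder norm of $X$ on $I$, including the supremum norm.

The positive constants $c,C$ may change from line to line. They may depend on $d,R,B,\kappa,f$, on the filter below and on the exponent $A$ of Section 3.4. They never depend on $n$ or on the unknown parameters.

**Remark 2.** Under Assumption 1 we condition on $(\alpha,m)$ and treat this pair as deterministic. By the Cameron–Martin theorem, the law of $(X,N)$ has a density $\mathcal L$ with respect to its law for $m=0$, and $\mathbb E\mathcal L^q\le e^{q(q-1)\kappa^2/2}$ for $q\ge1$. An $L_2$ bound on the error for $m=0$ therefore gives an $L_1$ bound for all $m$.

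## 3. Multiscale estimation

### 3.1. Filters

Fix an integer $r$ with $2r\ge2\bar\eta+d$, and a nonzero real function $\chi\in C_c^\infty((0,1)^d)$. Let $\varphi=\Delta^r\chi$, normalized by $\|\varphi\|_1=1$. Denote by $\mathcal Q_k$ the set of dyadic subcubes of $I$ of side $2^{-k}$. For $Q\in\mathcal Q_k$ with lower corner $t_Q$, put
$$\varphi_Q(t)=2^{kd}\varphi\big(2^k(t-t_Q)\big),\qquad x_Q=\int\varphi_Q(t)X_t\,dt .$$

**Proposition 1.** *Suppose that Assumption 1 holds with $m=0$. Let $k\ge1$ and $Q\in\mathcal Q_k$.*

1. *The variance $V_k=\operatorname{Var}x_Q$ satisfies $cv_k\le V_k\le Cv_k$.*
2. *The function $\Gamma_Q(t)=\operatorname{Cov}(x_Q,G_t)$ is Lipschitz with constant $C2^kv_k$.*
3. *For every finite family of real numbers $\lambda_Q$, indexed by cubes of any levels,*
$$\operatorname{Var}\Big(\sum_Q\lambda_Qx_Q\Big)\le C\sum_kv_k\sum_{Q\in\mathcal Q_k}\lambda_Q^2 .$$
4. *We have $\operatorname{Var}(G_t-G_s)\le C|t-s|^{4\gamma}$ and $\mathbb P(\Xi>x)\le Ce^{-cx^2}$.*

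### 3.2. The estimator

Let $\ell=\lfloor(\log_2n)/(2d)\rfloor$. We call the cubes $P\in\mathcal Q_\ell$ pixels. We start from the undersmoothed histogram and from the corresponding averages of the baseline,
$$Y_P=\log\frac{N(P)\vee1}{n|P|},\qquad g_P=\log\Big(\frac1{|P|}\int_P\alpha\Big)\in[-R,R].$$
Fix an integer $p\ge1$. For $Q\in\mathcal Q_k$ with $k+p\le\ell$, the symbol $Q'$ runs over the cubes of $\mathcal Q_{k+p}$ contained in $Q$. The weights $\pi_{Q'}=\int_{Q'}\varphi_Q$ satisfy
$$\sum_{Q'}\pi_{Q'}=0,\qquad\sum_{Q'}|\pi_{Q'}|\le1,\qquad|\pi_{Q'}|\le2^{-pd}\|\varphi\|_\infty. \tag{1}$$
For a candidate value $b$, we remove $bX$ from the histogram, take local maxima and apply the filter:
$$y_Q(b)=\sum_{Q'}\pi_{Q'}\max_{P\subset Q'}\,(Y_P-bX_{t_P}).$$
At $b=\beta$, this is close to
$$y_Q^0=\sum_{Q'}\pi_{Q'}\max_{P\subset Q'}g_P,$$
which depends only on the baseline. These coefficients are summable across scales.

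**Proposition 2.** *For every baseline,*
$$\sum_{k=0}^{\ell-p}2^{-kd}\sum_{Q\in\mathcal Q_k}|y_Q^0|\le2pR\|\varphi\|_\infty .$$

*Proof.* Let $g^Q=\max_{P\subset Q}g_P$, and let $\bar g_k$ be the average of $g^Q$ over $\mathcal Q_k$. The sequence $\bar g_k$ is nonincreasing and lies in $[-R,R]$. By (1) and the inequality $g^{Q'}\le g^Q$,
$$|y_Q^0|=\Big|\sum_{Q'}\pi_{Q'}(g^{Q'}-g^Q)\Big|\le\|\varphi\|_\infty\Big(g^Q-2^{-pd}\sum_{Q'}g^{Q'}\Big).$$
The term of index $k$ is thus at most $\|\varphi\|_\infty(\bar g_k-\bar g_{k+p})$. The sum telescopes along each residue class modulo $p$. ∎

Let $\mathcal K$ be a finite set of levels. Put
$$S=\sum_{k\in\mathcal K}E_k^{1/3},\qquad K=8pR\|\varphi\|_\infty,\qquad\tau_k=\frac{KE_k^{1/3}}{S},\qquad\psi_k(z)=\tau_k\tanh(z/\tau_k),$$
and
$$U(b)=\sum_{k\in\mathcal K}E_k^{-2/3}\sum_{Q\in\mathcal Q_k}x_Q\,\psi_k\big(y_Q(b)\big).$$
Let $\mathcal B\subset[-B,B]$ be a grid of at most $CS^{3/2}$ points such that every point of $[-B,B]$ is within $S^{-3/2}$ of $\mathcal B$. Our estimator is
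$$\hat\beta=\operatorname*{argmin}_{b\in\mathcal B}|U(b)|, \tag{2}$$
with ties broken in favour of the smallest value.

### 3.3. Gaussian integration by parts

Under Assumption 1 we write $G_t=\mathsf W(e_t)$, where $\mathsf W$ is an isonormal process over a Hilbert space $H$. We use the following facts about the Malliavin derivative $D$ and its adjoint $\delta$.

**Proposition 3** ([13, Sections 1.2 and 1.3]). *For $F\in\mathbb D^{1,2}$ and $h\in H$, we have $\delta(Fh)=F\,\mathsf W(h)-\langle DF,h\rangle$. For $\Upsilon\in\mathbb D^{1,2}(H)$,*
$$\mathbb E\,\delta(\Upsilon)^2\le\mathbb E\|\Upsilon\|_H^2+\mathbb E\|D\Upsilon\|_{H\otimes H}^2 .$$
*A Lipschitz function of a nondegenerate Gaussian vector $(\mathsf W(h_1),\dots,\mathsf W(h_j))$ belongs to $\mathbb D^{1,2}$, and the chain rule holds almost surely.*

### 3.4. Risk bounds

Let $\theta=\gamma/(4d)$ and $A\ge1$. We say that $\mathcal K$, with minimum $k_0$ and maximum $k_1$, is *admissible* if
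$$k^{-A}\le E_k\le k^A\ \ (k\in\mathcal K),\qquad1\le S\le k_0^A,\qquad2^{k_1d}\le n^\theta .$$

**Proposition 4.** *Under Assumption 1, there are constants $p$, $k_*$ and $C$ such that, for every admissible $\mathcal K$ with $k_0\ge k_*$, the estimator (2) satisfies*
$$\mathbb E|\hat\beta-\beta|\le CS^{-3/2}.$$

When a single $E_k$ is large, one scale is enough. Let $k\ge2$, $w=2^{-k}$ and $I'=[1/4,3/4]^d$. Let $\rho$ be the convolution of $\varphi$ with $\varphi(-\,\cdot)$. For $t\in I'$, put
$$Z_t=\int w^{-d}\rho\Big(\frac{t-s}{w}\Big)X_s\,ds,\qquad\tilde U(b)=\frac1n\int_{I'}e^{-bX_t}Z_t\,N(dt).$$
Only the values of $X$ on $I$ are involved. Let $\tilde\beta$ be the smallest minimizer of $|\tilde U|$ on $[-B,B]$.

**Proposition 5.** *Under Assumption 1, if $k\geq2$ and $2^{kd}\le n$, then $\mathbb E|\tilde\beta-\beta|\le CE_k^{-1/2}$.*

## 4. Minimax estimation

Let $J_n=\lceil(\log_2n)/d\rceil$.

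**Proposition 6.** *Under Assumption 1, $\mathcal R_n\ge cS_{J_n}^{-3/2}$ for every $n$. This remains true if we impose $m=0$.*

The next three propositions are our main results.

**Proposition 7.** *Under Assumption 1, $\mathcal R_n\to0$ if and only if $\sum_kE_k^{1/3}=\infty$, that is, if and only if*
$$\int_{\mathbb R^d}\Big(\frac{f(\xi)}{|\xi|^d}\Big)^{1/3}d\xi=\infty .$$
*If the integral is finite, then $\inf_n\mathcal R_n>0$.*

**Proposition 8.** *Suppose that Assumption 1 holds with $v_k=2^{-2k\nu}(k+1)^{-a}$, where $\nu>0$ and $a\in\mathbb R$. Then $\mathcal R_n\asymp S_{J_n}^{-3/2}$ as $n\to\infty$. This gives the table of Section 1.2.*

**Proposition 9.** *Under Assumption 2, $\mathcal R_n\asymp(\log n)^{-3/2}$ as $n\to\infty$. The rate is attained by (2), with $k_1=\lfloor(\log_2n)/16\rfloor$, $\mathcal K=[k_1/2,k_1]\cap\mathbb N$ and a constant $p$.*

We do not identify the sharp constants. The tuning of (2) uses $R$, $B$ and the regularity parameters of the covariate. Under Assumption 2, it uses no information on $\mu$ or $\sigma$ other than $\kappa$.

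## 5. Proof of Proposition 4

By Remark 2, it is enough to bound the $L_2$ error when $m=0$. We call a quantity *negligible* if it is at most $C2^{-ck_0}$. Since $S\le k_0^A$, a negligible quantity stays negligible after multiplication by a fixed power of $S$.

The integer $p$ is chosen in the control of the signal below. We then take $k_*$ large. By admissibility, this forces $n$ to be large and $k_1+p\le\ell$.

**Control of the pixels.** Let $\varepsilon_P=Y_P-g_P-\beta X_{t_P}$, and
$$\Omega_n=\Big\{\Xi\le k_0^{2/3},\ \max_P|\varepsilon_P|\le n^{-\theta}\Big\}.$$
Condition on $X$, and suppose that $\Xi\le k_0^{2/3}\le(\log_2n)^{2/3}$. The mean $\Lambda_P$ of $N(P)$ satisfies
$$\Big|\log\frac{\Lambda_P}{n|P|}-g_P-\beta X_{t_P}\Big|\le B\,\Xi\,(\sqrt d\,2^{-\ell})^\gamma\le C(\log n)^{2/3}n^{-2\theta}.$$
Since $|P|\ge n^{-1/2}$, we also have $\Lambda_P\ge n^{2/5}$ for large $n$. The Chernoff bound gives
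$$\mathbb P\big(|N(P)/\Lambda_P-1|>n^{-1/8}\,\big|\,X\big)\le2\exp(-n^{3/20}/3).$$
There are at most $n^{1/2}$ pixels, and $\theta\le1/16$. Hence
$$\mathbb P(\Omega_n^c)\le\mathbb P(\Xi>k_0^{2/3})+C2^{-ck_0}. \tag{3}$$

For $|u|\le2B$, define
$$y_Q^*(u)=\sum_{Q'}\pi_{Q'}\max_{P\subset Q'}\,(g_P+uX_{t_P}),$$
so that $y_Q^*(0)=y_Q^0$. Let $U^*(u)$ be defined as $U(b)$, with $y_Q^*(u)$ in place of $y_Q(b)$. The functions $\psi_k$ are 1-Lipschitz. By (1), on $\Omega_n$ and for all $b$,
$$|U(b)-U^*(\beta-b)|\le\Theta:=n^{-\theta}\sum_{k\in\mathcal K}E_k^{-2/3}\sum_{Q\in\mathcal Q_k}|x_Q|. \tag{4}$$
We have $\mathbb Ex_Q^2\le Cv_k$ and $n^{-\theta}\le2^{-kd}$ for $k\in\mathcal K$. Therefore
$$\|\Theta\|_{L_2}\le C\sum_{k\in\mathcal K}2^{-kd/2}E_k^{-1/6},$$
which is negligible.

**Control of the truncation.** Call $Q\in\mathcal Q_k$ *good* if $|y_Q^0|\le\tau_k/2$. This property depends only on $\alpha$. Let $q_k$ be the proportion of good cubes in $\mathcal Q_k$. By Markov's inequality and Proposition 2,
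$$\sum_{k\in\mathcal K}E_k^{1/3}(1-q_k)\le\frac{2S}K\cdot2pR\|\varphi\|_\infty=\frac S2 .$$
Thus
$$\sum_{k\in\mathcal K}q_kE_k^{1/3}\ge\frac S2. \tag{5}$$
Subtracting a constant from $X$ does not change $y_Q^*(u)$, by (1). It follows that
$$|y_Q^*(u)-y_Q^0|\le|u|\operatorname{osc}_QX. \tag{6}$$
On $\Omega_n$, the right-hand side is at most $Ck^{2/3}2^{-\gamma k}$, whereas $\tau_k\ge Kk^{-2A}$. So for large $k_*$, on $\Omega_n$, we have $|y_Q^*(u)|\le\tau_k$ for every good $Q$ and every $|u|\le2B$. We will use that $0\le\psi_k'\le1$ everywhere, and that $\psi_k'\ge2/5$ on $[-\tau_k,\tau_k]$.

**Control of the baseline term.** The variable $U^*(0)$ is a linear combination of the $x_Q$ with deterministic coefficients, and $|\psi_k|\le\tau_k$. Part 3 of Proposition 1 gives
$$\mathbb E\,U^*(0)^2\le C\sum_{k\in\mathcal K}E_k^{-4/3}\,2^{kd}v_k\,\tau_k^2=\frac{CK^2}S. \tag{7}$$

**Control of the signal.** Fix $u\ne0$ and write $x_Q=\mathsf W(h_Q)$. Let
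$$F_Q=\psi_k(y_Q^*(u))-\psi_k(y_Q^0).$$
This is a Lipschitz function of the vector $(G_{t_P})_P$, which is nondegenerate because $f>0$. Almost surely, the maximum over each $Q'$ is attained at a unique pixel, whose corner we denote by $t(Q')$. Hence
$$DF_Q=u\,\psi_k'(y_Q^*(u))\sum_{Q'}\pi_{Q'}e_{t(Q')}. \tag{8}$$
By Proposition 3,
$$U^*(u)-U^*(0)=uT(u)+\delta(\Upsilon_u),$$
where
$$\Upsilon_u=\sum_{k\in\mathcal K}E_k^{-2/3}\sum_{Q\in\mathcal Q_k}F_Qh_Q,\qquad T(u)=\sum_{k\in\mathcal K}E_k^{-2/3}\sum_{Q\in\mathcal Q_k}\psi_k'(y_Q^*(u))\sum_{Q'}\pi_{Q'}\Gamma_Q(t(Q')).$$
Now $V_k=\int\varphi_Q\Gamma_Q$. By part 2 of Proposition 1, wherever the points $t(Q')$ lie in their cubes,
$$\Big|\sum_{Q'}\pi_{Q'}\Gamma_Q(t(Q'))-V_k\Big|\le C2^{-p}v_k,$$
with $C$ independent of $p$. We fix $p$ so that the right-hand side is at most $V_k/2$ for every $k$. All the terms of $T(u)$ are then nonnegative. Keeping only the good cubes for the lower bound and using (5), we obtain
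$$cS\le T(u)\le CS\quad\text{on }\Omega_n. \tag{9}$$
For $u=0$ we put $\Upsilon_0=0$ and $T(0)=S$.

**Control of the remainder.** By (6) and part 4 of Proposition 1, $\mathbb EF_Q^2\le C2^{-2\gamma k}$. By (1) and (8),
$$\|DF_Q\|_H^2\le u^2\sup_{t\in Q}\|e_t-e_{t_Q}\|_H^2\le C2^{-2\gamma k}.$$
Part 3 of Proposition 1 bounds the norm in $H$ of any linear combination of the $h_Q$. We apply it to $\Upsilon_u$, and to each coordinate of $D\Upsilon_u$ in an orthonormal basis of $H$. Proposition 3 then gives
$$\mathbb E\,\delta(\Upsilon_u)^2\le C\sum_{k\in\mathcal K}E_k^{-4/3}v_k\sum_{Q\in\mathcal Q_k}\mathbb E\big(F_Q^2+\|DF_Q\|_H^2\big)\le C\sum_{k\in\mathcal K}E_k^{-1/3}2^{-2\gamma k}.$$
This is negligible, uniformly in $|u|\le2B$.

**Conclusion.** Let
$$\Pi=|U^*(0)|+\Theta+\sum_{b\in\mathcal B}|\delta(\Upsilon_{\beta-b})| .$$
The grid has at most $CS^{3/2}$ points, so the bounds above give $\|\Pi\|_{L_2}\le CS^{-1/2}$. On $\Omega_n$, for all $b\in\mathcal B$,
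$$|U(b)-(\beta-b)\,T(\beta-b)|\le\Pi .$$
Let $b_0\in\mathcal B$ be within $S^{-3/2}$ of $\beta$. By (9) and the definition of $\hat\beta$, on $\Omega_n$,
$$cS|\hat\beta-\beta|\le|U(\hat\beta)|+\Pi\le|U(b_0)|+\Pi\le CS^{-1/2}+2\Pi. \tag{10}$$
Outside $\Omega_n$, the error is at most $2B$. By (3) and the Gaussian tail of $\Xi$,
$$\mathbb P(\Omega_n^c)\le Ck_0^{-3A}\le CS^{-3}.$$
Hence $\|\hat\beta-\beta\|_{L_2}\le CS^{-3/2}$. ∎

## 6. Other proofs

### 6.1. Proof of Proposition 1

Let $w=2^{-k}$ and $\varpi(z)=|z|^{-d}\max(1,|z|^{-2\bar\eta})$. Parts 1 and 2 of Assumption 1 give
$$f(\xi)\le Cw^dv_k\,\varpi(w\xi),\qquad\xi\ne0. \tag{11}$$
The Fourier transform $\hat\varphi$ is rapidly decreasing, and $|\hat\varphi(z)|\le C|z|^{2r}$ with $2r\ge d+2\bar\eta$.

We have $V_k=\int|\hat\varphi(w\xi)|^2f(\xi)d\xi$, so (11) gives $V_k\le Cv_k$. For the lower bound, restrict the integral to $1/2\le|w\xi|<1$. There $f\ge cw^dv_k$, and the analytic function $\hat\varphi$ does not vanish identically. This proves part 1. Part 2 follows from
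$$|\nabla\Gamma_Q|\le\int|\xi|\,|\hat\varphi(w\xi)|\,f(\xi)\,d\xi\le Cv_k/w .$$

For part 3, let $\varphi^{(k)}=\sum_{Q\in\mathcal Q_k}\lambda_Q\varphi_Q$, and define $\chi^{(k)}$ in the same way from $\chi$. Then $\varphi^{(k)}=w^{2r}\Delta^r\chi^{(k)}$. We use this identity when $|w\xi|<1$. Together with (11), it gives
$$f(\xi)^{1/2}\,\big|\widehat{\varphi^{(k)}}(\xi)\big|\le C(w^dv_k)^{1/2}\min\big(|w\xi|,|w\xi|^{-1}\big)^{d/2}\Big(\big|\widehat{\varphi^{(k)}}(\xi)\big|+\big|\widehat{\chi^{(k)}}(\xi)\big|\Big).$$
The series $\sum_k\min(|2^{-k}\xi|,|2^{-k}\xi|^{-1})^d$ is bounded uniformly in $\xi$. By the Cauchy–Schwarz inequality and Plancherel's theorem,
$$\int\Big|\sum_k\widehat{\varphi^{(k)}}\Big|^2f\le C\sum_k2^{-kd}v_k\big(\|\varphi^{(k)}\|_2^2+\|\chi^{(k)}\|_2^2\big)\le C\sum_kv_k\sum_{Q\in\mathcal Q_k}\lambda_Q^2. \tag{12}$$
The last step holds because the cubes of one level have disjoint interiors. This proves part 3. Note that (12) uses no property of $f$ other than (11).

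Finally, $4\gamma<2\eta$ implies $\int|\xi|^{4\gamma}f(\xi)d\xi<\infty$, which gives the bound on the increments. Kolmogorov's criterion and Fernique's theorem give the tail of $\Xi$. ∎

### 6.2. Proof of Proposition 5

Let first $m=0$, and write $Z_t=\mathsf W(z_t)$. Since $\hat\rho=|\hat\varphi|^2\le1$,
$$\langle e_t,z_t\rangle=V_k,\qquad\operatorname{Var}Z_t\le V_k .$$
The function $|\hat\varphi|^4\varpi$ is bounded. By (11) and Plancherel's theorem,
$$\Big\|\int_{I'}h(t)z_t\,dt\Big\|_H^2\le Cw^dv_k\|h\|_2^2\qquad\text{for all }h\in L_2(I'). \tag{13}$$
With $u=\beta-b$, Proposition 3 gives
$$\tilde U(b)=uV_k\int_{I'}\alpha(t)e^{uG_t}dt+\Psi(b),$$
where
$$\Psi(b)=\delta\Big(\int_{I'}\alpha(t)e^{uG_t}z_t\,dt\Big)+\frac1n\int_{I'}e^{-bG_t}Z_t\,\big(N(dt)-n\alpha(t)e^{\beta G_t}dt\big).$$

We apply (13) to the argument of $\delta$, and to each coordinate of its Malliavin derivative. By Proposition 3, the first term of $\Psi(b)$ has second moment at most
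$$Cw^dv_k\int_{I'}\mathbb E\big[e^{2uG_t}\big]\big(1+u^2\|e_t\|_H^2\big)dt\le Cw^dv_k .$$
The second term has second moment
$$\frac1n\int_{I'}\alpha(t)\,\mathbb E\big[e^{(\beta-2b)G_t}Z_t^2\big]dt\le\frac{Cv_k}n\le Cw^dv_k .$$
Differentiating in $b$ multiplies both integrands by $-G_t$, so the same bounds hold for $\Psi'(b)$. From $\sup\Psi^2\le C\int_{-B}^B(\Psi^2+\Psi'^2)$ we get $\mathbb E\sup\Psi^2\le Cw^dv_k$.

Since $|\tilde U(\tilde\beta)|\le|\tilde U(\beta)|=|\Psi(\beta)|$, we have
$$|\tilde\beta-\beta|\le Cv_k^{-1}e^{2B\Xi}\sup|\Psi| .$$
For a general $m$, multiply by the density $\mathcal L$ of Remark 2. The variable $\mathcal Le^{2B\Xi}$ is bounded in $L_2$. The Cauchy–Schwarz inequality bounds the risk by $C(w^d/v_k)^{1/2}=CE_k^{-1/2}$. ∎

### 6.3. Proof of Proposition 6

We take $m=0$ and $J=J_n$, and compare $\beta=0$ with $\beta=u\in(0,B]$ under a common prior on the baseline.

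**Wavelet expansion.** Take an orthonormal basis of $L_2(\mathbb R^d)$ made of continuous, compactly supported tensor wavelets with more than $\bar\eta$ vanishing moments [4]. The scaling functions are included in level $0$. Let $\mathcal I_k$ index the basis functions of level $k$ whose supports meet $I$. For $i\in\mathcal I_k$, let $\omega_i$ be the basis function multiplied by $2^{-kd/2}$, and let $G^i=2^{kd}\int G\,\omega_i$. Then
$$|\mathcal I_k|\le C2^{kd},\qquad\sum_{i\in\mathcal I_k}|\omega_i|\le C_0,\qquad\mathbb E(G^i)^2\le Cv_k .$$
The last bound follows from (11) and the vanishing moments for the wavelets. It is immediate for the scaling functions.

Put $\bar G=\sum_{k\le J}\sum_{i\in\mathcal I_k}G^i\omega_i$. The sequence $v_k$ decays geometrically, so
$$\mathbb E\|G-\bar G\|_{L_2(I)}^2\le C\sum_{k>J}v_k\le Cv_J,\qquad\sup_{t\in I}\operatorname{Var}\bar G_t\le C\Big(\sum_kv_k^{1/2}\Big)^2\le C. \tag{14}$$

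**The prior.** Let $\zeta_i$ be independent variables, independent of $G$, with density $\cos^2(\pi z/2)$ on $[-1,1]$. Put
$$s_k=\frac{RE_k^{1/3}}{C_0S_J},\qquad g=\sum_{k\le J}s_k\sum_{i\in\mathcal I_k}\zeta_i\omega_i,\qquad\alpha=e^g .$$
Then $|g|\le R$, so the prior is supported by the model. Let $\mathbb P_0$, $\bar{\mathbb P}$ and $\mathbb P_u$ be the laws of $(G,N)$ when the intensity is $ne^g$, $ne^{g+u\bar G}$ and $ne^{g+uG}$, respectively.

**Control of the distances.** We use the Hellinger distance, $\mathsf h^2(\mathbb P,\mathbb P')=\int(\sqrt{d\mathbb P}-\sqrt{d\mathbb P'})^2$. Its square is jointly convex, subadditive over products, and decreases under Markov kernels.

Conditionally on $G$, adding $u\bar G$ to $g$ shifts each $\zeta_i$ by $uG^i/s_k$. The square root of the density of $\zeta_i$ is Lipschitz on $\mathbb R$, and its derivative has squared $L_2$ norm $\pi^2/4$. A shift by $z$ therefore costs at most $\pi^2z^2/4$, and
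$$\mathsf h^2(\mathbb P_0,\bar{\mathbb P})\le Cu^2\sum_{k\le J}\frac{E_k}{s_k^2}\le Cu^2S_J^3. \tag{15}$$

For Poisson processes with intensities $\lambda$ and $\lambda'$, we have $\mathsf h^2\le\int(\sqrt\lambda-\sqrt{\lambda'})^2$. Conditioning on $(G,g)$ gives
$$\mathsf h^2(\bar{\mathbb P},\mathbb P_u)\le ne^Ru^2\int_I\mathbb E\big[e^{B(|G_t|+|\bar G_t|)}(G_t-\bar G_t)^2\big]dt\le Cnu^2v_J. \tag{16}$$
The last step uses the Cauchy–Schwarz inequality, the Gaussian fourth moment formula and (14).

By the choice of $J$, we have $nv_J\le E_J\le S_J^3$. Take $u=cS_J^{-3/2}$ with $c$ small, which is allowed since $S_J\ge1$. The total variation distance between $\mathbb P_0$ and $\mathbb P_u$ is then at most $1/2$. As in Le Cam's two-point method [17], every estimator satisfies
$$\mathbb E_0|\hat\beta|+\mathbb E_u|\hat\beta-u|\ge u\int\min(d\mathbb P_0,d\mathbb P_u)\ge u/2 .$$
Hence $\mathcal R_n\ge u/4$. ∎

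### 6.4. Proof of Propositions 7 and 8

**The criterion.** The integral of $(f(\xi)/|\xi|^d)^{1/3}$ over the $k$-th shell is of order $E_k^{1/3}$. The two conditions of Proposition 7 are thus equivalent. If the series converges, Proposition 6 gives $\inf_n\mathcal R_n>0$.

Suppose that it diverges. If $(E_k)$ is unbounded, Proposition 5 gives $\limsup_n\mathcal R_n\le CE_k^{-1/2}$ for every $k\ge2$, and so $\mathcal R_n\to0$.

Otherwise, let $M=\sup_kE_k\ge1$. The levels with $E_k<k^{-6}$ contribute a finite amount to the series, and we discard them. Given $s\ge1$, start from a remaining level $k_0\ge\max(k_*,s+M)$. Add the following remaining levels to $\mathcal K$ until $S\ge s$ for the first time. Then $S\le s+M\le k_0$, so $\mathcal K$ is admissible with $A=6$ for all large $n$. Proposition 4 gives $\limsup_n\mathcal R_n\le Cs^{-3/2}$, and $s$ is arbitrary.

**The rates.** The lower bounds in Proposition 8 follow from Proposition 6. Here $E_k=2^{k(d-2\nu)}(k+1)^{-a}$.

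If $\nu<d/2$, then $S_{J_n}^3\asymp E_{J_n}$. We apply Proposition 5 with $k=\lfloor(\log_2n)/d\rfloor$.

If $\nu=d/2$ and $a\le3$, let $\mathcal K$ consist of the integers between $\sqrt{\log n}$ and $(\theta/d)\log_2n$. This set is admissible for large $n$, with $A$ depending only on $a$. Both $S$ and $S_{J_n}$ are of order $(\log n)^{1-a/3}$ if $a<3$, and of order $\log\log n$ if $a=3$. We apply Proposition 4.

In the other cases $S_{J_n}$ is bounded, and the estimator $0$ suffices. ∎

### 6.5. Proof of Proposition 9

**Lower bound.** The stationary solution of $dX_t=-X_t\,dt+dW_t$ satisfies Assumption 2. Its spectral density is $(2\pi)^{-1}(1+\xi^2)^{-1}$. It therefore satisfies Assumption 1, for another value of $\kappa$, with $E_k=1$. Proposition 6 gives $\mathcal R_n\ge c(\log n)^{-3/2}$.

**Upper bound.** Here $E_k=1$ and $S=|\mathcal K|\asymp k_0\asymp\log n$. We follow Section 5.

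The Burkholder–Davis–Gundy inequality and Kolmogorov's criterion bound all the moments of the Hölder norm of $\int\sigma\,dW$. The Hölder norm of $\int\mu\,ds$ is at most $C\|\mu\|_{L_2(I)}$. Hence $\mathbb E\Xi^4\le C$.

Let $\Phi$ be the compactly supported primitive of $\varphi$, and let $\Phi_Q(t)=\Phi(2^k(t-t_Q))$. Integration by parts gives $x_Q=-\int\Phi_Q\,dX$, so that $\mathbb Ex_Q^2\le C2^{-k}$.

The controls of the pixels and of the truncation used only these two properties of $X$, and they apply unchanged. In particular, (3) gives $\mathbb P(\Omega_n^c)\le Ck_0^{-8/3}$. It remains to prove substitutes for (7) and (9).

We have $U^*(0)=-\int h\,dX$, where $h=\sum_{k\in\mathcal K}\sum_{Q\in\mathcal Q_k}\psi_k(y_Q^0)\Phi_Q$ is $\mathcal F_0$-measurable. The function $\xi^{-2}$ satisfies (11) with $v_k=2^{-k}$. By (12) and Plancherel's theorem, $\|h\|_2^2\le CK^2/S$. The Itô isometry and the Cauchy–Schwarz inequality then give (7).

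Next, let $o_Q=2^{-p}\sum_{Q'}\operatorname{osc}_{Q'}X$. For every $t\in Q'$,
$$\Big|\max_{P\subset Q'}(g_P+uX_{t_P})-\max_{P\subset Q'}g_P-uX_t\Big|\le|u|\operatorname{osc}_{Q'}X .$$
Integrating against $\varphi_Q$ gives
$$|y_Q^*(u)-y_Q^0-ux_Q|\le|u|\,\|\varphi\|_\infty\,o_Q .$$
By the mean value theorem for $\psi_k$, we can write $U^*(u)-U^*(0)=uT(u)$. On $\Omega_n$ and for all $|u|\le2B$,
$$\frac25\sum_{Q\text{ good}}x_Q^2-\|\varphi\|_\infty\sum_Q|x_Q|o_Q\ \le\ T(u)\ \le\ \sum_Qx_Q^2+\|\varphi\|_\infty\sum_Q|x_Q|o_Q, \tag{17}$$
where the sums run over all the levels of $\mathcal K$.

Define $\tilde x_Q$ and $\tilde o_Q$ as $x_Q$ and $o_Q$, with $\int\sigma\,dW$ in place of $X$. Each changes by at most $C\int_Q|\mu|$. At level $k$, the sum of the squares of these changes is at most $C2^{-k}\|\mu\|_{L_2(I)}^2$. The Itô isometry and the Burkholder–Davis–Gundy inequality give
$$c2^{-k}\le\mathbb E[\tilde x_Q^2\mid\mathcal F_{t_Q}]\le C2^{-k},\qquad\mathbb E[\tilde o_Q^2\mid\mathcal F_{t_Q}]\le C2^{-k-p},\qquad\mathbb E(\tilde x_Q^4+\tilde o_Q^4)\le C4^{-k},$$
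with constants independent of $p$.

Along the intervals of one level, the conditionally centred variables $\tilde x_Q^2$ form martingale differences, and so do the conditionally centred $\tilde o_Q^2$. This remains true if we keep only the good intervals, since being good is $\mathcal F_0$-measurable. At level $k$, each of the three sums therefore differs from its compensator by at most $C2^{-k/2}$ in $L_2$.

We sum over $\mathcal K$ and use (5). For large $n$, outside an event of negligible probability,
$$\sum_{Q\text{ good}}x_Q^2\ge cS,\qquad\sum_Qx_Q^2\le CS,\qquad\sum_Qo_Q^2\le C2^{-p}S,$$
again with $c$ and $C$ independent of $p$. Thus $\sum_Q|x_Q|o_Q\le C2^{-p/2}S$. For a large fixed $p$, (17) yields (9) outside this event.

Inequality (10) now holds with $\Pi=|U^*(0)|+\Theta$. We conclude that
$$\mathbb E|\hat\beta-\beta|\le CS^{-3/2}+Ck_0^{-8/3}\le C(\log n)^{-3/2}. \qquad ∎$$

### 6.6. Two consequences of the proofs

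**Remark 3.** Propositions 7 to 9 also hold in the regression model
$$dY_t=(g(t)+\beta X_t)\,dt+n^{-1/2}dW'_t,$$
where $W'$ is an independent white noise and the confounder satisfies $|g|\le R$. Three changes are needed.

- In Sections 3.2 and 5, take $Y_P=|P|^{-1}\int_PdY$, and let $g_P$ be the average of $g$ on $P$. The noise in $Y_P$ is Gaussian with variance at most $n^{-1/2}$, so (3) holds.
- In Section 6.2, take $\tilde U(b)=\int_{I'}Z_t\,(dY_t-bX_t\,dt)$. It equals $uV_k|I'|+\Psi(b)$ with $\Psi(b)=\delta\big(\int_{I'}(g(t)+uG_t)z_t\,dt\big)+n^{-1/2}\int_{I'}Z\,dW'$, and the same bounds apply.
- In (16), use that the squared Hellinger distance is at most $n/4$ times the squared $L_2$ distance between the drifts.

**Remark 4.** The rate $(\log n)^{-3/2}$ depends on the bound on the supremum of $|\log\alpha|$. Suppose that we only assume $\|\log\alpha\|_{L_2(I)}\le R$, and let $X$ be the Ornstein–Uhlenbeck process. In Section 6.3, take $J=\lceil2\log_2n\rceil$ and $s_k=c(J+1)^{-1/2}$. For small $c$, orthogonality gives $\|g\|_{L_2(I)}\le R$, and $\|g\|_\infty\le C\sqrt{J+1}$. The bound (15) becomes $Cu^2(J+1)^2$. The bound (16) becomes $Cu^2n2^{-J}e^{C\sqrt{J+1}}\le Cu^2$. The minimax risk over this larger class is therefore at least $c/\log n$.
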